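\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\step}[1]{\medskip\noindent{\bf Step #1} }
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\fm}{f_{\max}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[Maximal sum-free sets in groups without small primes]{Maximal sum-free sets in groups without small prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
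We give an asymptotic formula for the number of maximal sum-free sets in every finite abelian group whose order has no prime factor below an absolute constant, and we find the exact exponential growth rate for all these groups, including those of type~III. The rate is governed by the residues modulo $9$ of the divisors of the exponent. In particular, there are constants $C_i>0$ such that $\bZ_p$ has $(C_i+o(1))\,p\,6^{p/18}$ maximal sum-free sets for primes $p\equiv i\pmod 9$.
\end{abstract}

\maketitle

\section{Introduction}
A subset of an abelian group is \emph{sum-free} if it contains no solution to $x+y=z$, and it is \emph{maximal} if no further element can be added to it. Cameron and Erd\H os~\cite{CE1,CE2} asked how many sum-free sets, and how many maximal ones, there are in $\{1,\ldots,n\}$. Both questions have been answered up to a factor $1+o(1)$. The first number is asymptotic to a multiple of $2^{n/2}$ depending on the parity of $n$, by work of Green~\cite{Gr1} and Sapozhenko~\cite{Sa1}. The second is asymptotic to a multiple of $2^{n/4}$ depending on $n$ modulo $4$, by work of Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST2}.

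Now let $G$ be an abelian group of order $n$. Write $\mu(G)$ for the largest size of a sum-free subset and $\fm(G)$ for the number of maximal sum-free subsets. The group is of \emph{type~I} if $n$ has a prime factor congruent to $2$ modulo $3$, of \emph{type~III} if all prime factors of $n$ are congruent to $1$ modulo $3$, and of \emph{type~II} otherwise. Green and Ruzsa~\cite{GR} completed the determination of $\mu(G)$ and showed that $G$ has $2^{\mu(G)+o(n)}$ sum-free sets. Sapozhenko~\cite{Sa2} sharpened this to an asymptotic formula for groups of prime order.

The function $\fm(G)$ has proved much harder. The general bound $\fm(G)\le 3^{\mu(G)/3+o(n)}$ is from~\cite{BLST2}. Liu and Sharifzadeh~\cite{LS} showed that it is attained by type~II groups of order divisible by $9$, and that almost all groups of even order have exponentially fewer than $2^{\mu(G)/2}$ maximal sum-free sets. They conjectured the latter for every type~I group other than $\bZ_2^k$. Balogh, Garcia, Liu and Yang~\cite{BGLY} proved this for even order and disproved it in general. Hassler and Treglown obtained asymptotic formulae for $\bZ_2^k$ and $\bZ_3^k$~\cite{HT1} and drew attention to the case of $\bZ_p^k$~\cite{HT2}. For groups of prime order, the bounds in~\cite{BLST2} are
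\[
6^{p/18-o(p)}\le \fm(\bZ_p)\le 3^{p/9+o(p)},
\]
and type~III groups are singled out in~\cite{LS} as being poorly understood.

We solve the problem for all groups without small prime factors. Call a group \emph{$q$-rough} if no prime smaller than $q$ divides its order. Put $\lambda:=\log_6 2$, and for $m$ coprime to $3$ define $\gamma_m$ by the following table.
\[
\begin{array}{c|cccccc}
m \bmod 9 & 1&2&4&5&7&8\\ \hline
\gamma_m & -1& 7-18\lambda & 5-18\lambda & 4-9\lambda & 2-9\lambda & 1\\
\approx & -1&0.037&-1.963&0.518&-1.482&1
\end{array}
\]

\begin{theorem}\label{thm-rate}
There is a constant $p_0$ such that every $p_0$-rough abelian group $G$ of order $n>1$ satisfies
\[
\fm(G)=6^{(1+\gamma(G))n/18+o(n)},\qquad\text{where}\quad \gamma(G):=\max_{m\mid \exp(G),\ m>1}\frac{\gamma_m}{m}.
\]
\end{theorem}

Here $\exp(G)$ is the exponent of $G$, and the error term is uniform in $G$. For a type~III group the maximum is attained at $m=\exp(G)$. For a type~I group it is attained at a prime congruent to $2$ modulo $3$, but, unlike for $\mu(G)$, not necessarily at the smallest one. The theorem determines the growth rate of $\fm(\bZ_p^k)$ for all but finitely many primes $p$. It also shows that the conjecture of Liu and Sharifzadeh, and the bounds $2^{n/7}\le\fm(G)\le 2^{n/4+o(n)}$ conjectured in~\cite{BLST2}, hold for all groups with no small prime factor.

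We deduce Theorem~\ref{thm-rate} from a much more precise statement, in which each non-zero character $\chi:G\to\bR/\bZ$ contributes one term.

\begin{theorem}\label{thm-formula}
There are constants $p_0$ and $c>0$, and a number $C_i(K)>0$ for each unit $i$ modulo $9$ and each $p_0$-rough abelian group $K$, such that every $p_0$-rough abelian group $G$ of order $n>1$ satisfies
\[
\fm(G)=\bigl(1+O(2^{-cn})\bigr)\,6^{n/18}\sum_{\chi\ne0}C_{\,\mathrm{ord}(\chi)\bmod 9}(\ker\chi).
\]
Moreover, $C_i(K)=6^{(\gamma_i+o(1))|K|/18}$ as $|K|\to\infty$.
\end{theorem}

When all the kernels are trivial, we get the counterpart for prime order of the main theorem of~\cite{BLST2}.

\begin{corollary}
For each unit $i$ modulo $9$ there is a constant $C_i>0$ such that
\[
\fm(\bZ_p)=(C_i+o(1))\,p\,6^{p/18}\qquad\text{for primes } p\equiv i\pmod 9 .
\]
\end{corollary}

The lower bound for $\bZ_p$ in~\cite{BLST2} comes from sets consisting of two elements $s,-2s$ with $s\approx p/9$ and a subset of the middle third. We first show that almost all maximal sum-free sets are approximately of this form. The key is a weighted Moon--Moser inequality that exploits the symmetry $x\mapsto-x$. What remains is a problem at the two ends of the middle third. Any pattern there can be moved to a smaller group in which it is macroscopic, and the approximate structure theorem for that group shows that large patterns are exponentially rare. This gives the constants $C_i(K)$ as limits. A separate argument then finds their size for large $K$.

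Section~\ref{sec-prelim} collects the tools. The structure theorem is proved in Section~\ref{sec-structure}, and Theorems~\ref{thm-rate} and~\ref{thm-formula} in Section~\ref{sec-count}, apart from the estimate for $C_i(K)$, which occupies Section~\ref{sec-constants}. Section~\ref{sec-rmk} discusses small primes, which our results do not cover.

\section{Preliminaries}\label{sec-prelim}
\subsection{Notation}
Throughout, $G$ is an abelian group of order $n>1$ coprime to $6$, and
\[
\theta:=6^{1/18}=1.10466\ldots
\]
We write $\|\cdot\|$ for the distance to $0$ in $\bR/\bZ$, and $M_\chi:=\{x\in G:\|\chi(x)\|>1/3\}$ for the \emph{middle third} of a character $\chi\neq0$. If $G$ is $q$-rough, the preimage under $\chi$ of an arc of length $\beta$ has size within $n/q$ of $\beta n$. Fourier coefficients are normalised by $1/n$. A hierarchy $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$.

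For a graph $\Ga$, we write $N(v)$ for the neighbourhood of $v$, put $N[v]:=N(v)\cup\{v\}$, and let $\mis(\Ga)$ be the number of maximal independent sets. A vertex with a loop lies in no independent set, so deleting it does not change $\mis(\Ga)$.

\subsection{Number theoretic tools}
The container theorem of Green and Ruzsa~\cite[Proposition~2.1]{GR} and the removal lemma of Green~\cite{Gr2} together give the following, with error terms depending only on $n$.

\begin{lemma}\label{lem-container}
There is a family of $2^{o(n)}$ pairs $(B,C)$ of subsets of $G$, with $B$ sum-free and $|C|=o(n)$, such that every sum-free subset of $G$ lies in some $B\cup C$.
\end{lemma}

For a given set $B$, put $\partial(u):=|B\setminus(B+u)|$. This function is even and subadditive. The next lemma finds many $u$ for which it is small. The proof is the standard argument for Hamidoune's atoms~\cite{Ham}.

\begin{lemma}\label{lem-atom}
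Let $0<\kappa<1/4$, let $G$ be $q$-rough, and let $B\subseteq G$ be sum-free with $|B|\ge n/4$. There is a set $X$ with $\kappa n\le|X|\le(\sqrt\kappa+1/q)n$ such that
\[
\partial(u)\le h:=n+|X|-2|B|-|B\cup(-B)|\qquad\text{for all }u\in X-X.
\]
\end{lemma}
\begin{proof}
Consider the pairs $(X,Y)$ with $|X|,|Y|\ge\kappa n$ and $(X+B)\cap Y=\emptyset$. One such pair is $(-B,B\cup(-B))$. Choose a pair that maximises $|X|+|Y|$ and, subject to this, minimises $|X|$. Since $(-Y,-X)$ is also such a pair, $|X|\le|Y|$.

Suppose that $X':=X+u$ differs from $X$ and that $|X\cap X'|\ge\kappa n$. Let $Y':=Y+u$. The pairs $(X\cap X',Y\cup Y')$ and $(X\cup X',Y\cap Y')$ satisfy the disjointness condition, and their four sizes sum to $2(|X|+|Y|)$. The first is eligible, so its total size is less than $|X|+|Y|$ by our choice. Hence the second has total size greater than $|X|+|Y|$. This gives $|Y\cap Y'|>|Y|-|X|+|X\cap X'|\ge\kappa n$, so the second pair is eligible too, a contradiction.

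The stabiliser of $X$ has size at most $n/q$. Therefore $|X|^2=\sum_u|X\cap(X+u)|\le\kappa n^2+|X|n/q$, which gives the bound on $|X|$. Finally, for $u\in X-X$,
\[
|B|+\partial(u)\le|X+B|\le n-|Y|\le n+|X|-|B|-|B\cup(-B)|.\qedhere
\]
\end{proof}

Stronger versions of the next lemma are known for prime order; see~\cite{DL}. We give a short proof along the lines of Tao's inverse theorem~\cite{Tao}.

\begin{lemma}\label{lem-arc}
Let $1/q,\de\ll\ep$, let $G$ be $q$-rough, and let $B\subseteq G$ be sum-free with $|B|\ge(1/3-\de)n$. Then some character $\chi$ satisfies $\|\chi(x)\|\ge1/3-\ep$ for all $x\in B$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-atom} with $1/q,\de\ll\kappa\ll\ep$. Put $\alpha:=|X|/n$ and $T:=X-X$, so that $h\le(\alpha+3\de)n$. Kneser's theorem~\cite{Kn} states that $|X-X|\ge2|X|-|H|$, where $H$ is the stabiliser of $X-X$. Thus $|T|\ge(2\alpha-1/q)n$.

As $B$ is sum-free, $\sum_\chi|\widehat{1_B}(\chi)|^2\,\widehat{1_B}(\chi)=0$. With $\beta:=|B|/n$, Parseval's identity gives $\chi\ne0$ with $|\widehat{1_B}(\chi)|\ge\beta^2/(1-\beta)\ge0.166$. For $u\in T$ we have $\sin(\pi\|\chi(u)\|)\,|\widehat{1_B}(\chi)|\le\partial(u)/n\le h/n$. So $r:=\max_{u\in T}\|\chi(u)\|$ is at most $1.93\alpha$. The bound on $|T|$ gives $r\ge\alpha-1/q$.

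If $\|\chi(g)\|\le\alpha/10$, then $\chi$ maps $T\cup(T+g)$ into an arc of length $3.96\alpha$. Hence the two sets meet, and $\partial(g)\le2h$. Every $g$ with $\|\chi(g)\|\le\alpha$ is a sum of eleven such elements, so $\partial(g)\le22h$. An arbitrary $g$ can be moved into this range by adding at most $\|\chi(g)\|/r+1$ copies of an element $u\in T$ with $\|\chi(u)\|=r$. Thus $\partial(g)\le(\|\chi(g)\|/r+23)h$. For $g\in B$ we have $\partial(g)=|B|$, whence $\|\chi(g)\|\ge r|B|/h-23r\ge1/3-\ep$.
\end{proof}

\subsection{Maximal independent sets in graphs}
Moon and Moser~\cite{MM} proved that a graph on $N$ vertices has at most $3^{N/3}$ maximal independent sets. We often use the following immediate fact.

\begin{itemize}
\item[(B)] The number of maximal independent sets of $\Ga$ that contain $Y$ and avoid $Z$ is at most the number of maximal independent sets of the graph obtained by deleting $Z$ and all $N[y]$ with $y\in Y$.
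\end{itemize}

For sum-free sets $S$ and $B$, the \emph{link graph} $L_S[B]$ has vertex set $B$. Distinct vertices $x,y$ are adjacent if one of $x-y$, $y-x$, $x+y$ lies in $S$, and we say that this element \emph{generates} the edge. There is a loop at $x$ if $2x\in S$ or $x\in(S+S)\cup(S-S)$. The next observation, from~\cite{BLST1}, follows directly from this definition.

\begin{lemma}\label{lem-link}
Let $S,B$ be disjoint sum-free sets and let $I\subseteq B$. Then $I$ is a maximal independent set in $L_S[B]$ if and only if $S\cup I$ is sum-free and no further element of $B$ can be added to it.
\end{lemma}

Our last tool will be used in Section~\ref{sec-constants}. Let $\varphi:=(1+\sqrt5)/2$.

\begin{lemma}\label{lem-golden}
Suppose that the vertex set of a loopless graph is partitioned into independent sets of size one or two, of which $k$ have size two. Then at most $\varphi^k$ maximal independent sets meet every part.
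\end{lemma}
\begin{proof}
We also allow \emph{free} vertices, which lie in no part, and let $k$ count the free vertices together with the parts of size two. We use induction on the number of vertices. If all vertices are free, the Moon--Moser bound suffices. If $\{v\}$ is a part, then every set $I$ that we count contains $v$. We discard this part and delete $N[v]$, which does not increase $k$. Here and below, a case in which another part becomes empty contributes nothing.

Otherwise all parts have size two, and we take one of them, $\{a,b\}$. If $b$ is isolated, delete it and make $a$ free. So assume that both $a$ and $b$ have neighbours. When $a\in I$, delete $N[a]$ and make $b$ free; then $k$ drops by at least one. When $a\notin I$ we have $b\in I$, and deleting $a$ and $N[b]$ lowers $k$ by at least two. As $\varphi^{k-1}+\varphi^{k-2}=\varphi^k$, we are done.
\end{proof}

\section{The structure of a typical maximal sum-free set}\label{sec-structure}
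A sum-free set is \emph{$(\chi,\ep)$-typical} if it contains elements $s$ and $-2s$ with $\|\chi(s)-1/9\|\le\ep$, and all its other elements $x$ satisfy $\|\chi(x)\|\ge1/3-\ep$.

\begin{theorem}\label{thm-structure}
Let $1/q\ll\xi\ll\ep$ and let $G$ be $q$-rough. Then all but at most $2^{-\xi n}\theta^n$ maximal sum-free subsets of $G$ are $(\chi,\ep)$-typical for some $\chi$.
\end{theorem}

\subsection{A bound for graphs with paired vertices}
We first isolate the properties that a link graph inherits from the map $x\mapsto-x$.

\begin{definition}
A \emph{paired graph} is a loopless graph with a family of disjoint \emph{pairs} $\{u,u'\}$ of non-adjacent vertices. Each unpaired vertex is either \emph{heavy} or \emph{light}, and any vertex may be \emph{marked}. Writing $Q(u):=N(u)\setminus N(u')$ for paired $u$, we require the following.
\begin{itemize}
\item[(P1)] Between any two pairs there are $0$, $3$ or $4$ edges.
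\item[(P2)] If $x,y$ are paired vertices and $x\in Q(y)$, then $Q(x)\cap Q(y)=\emptyset$.
\item[(P3)] All neighbours of a light vertex are heavy.
\item[(P4)] There is a marked vertex in every triangle containing a light vertex, in every triangle consisting of a paired vertex $u$ and two vertices of $Q(u)$, and in every induced $5$-cycle containing two pairs.
\end{itemize}
A heavy vertex has weight $4$ and every other vertex has weight $3$, with an extra $1/3$ if it is marked. The total weight is $w(\Ga)$. A \emph{triad} consists of three pairs, any two of which are joined by exactly three edges. Let $t(\Ga)$ be the largest number of disjoint triads with no edges between them.
\end{definition}

The next lemma has the form of the stability results in~\cite{KP,PP}. We prove it by branching with weighted vertices, as in~\cite{FGK}.

\begin{lemma}\label{lem-paired}
There is a constant $\rho\in(1,\theta)$ such that every paired graph $\Ga$ satisfies
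\[
\mis(\Ga)\le\rho^{w(\Ga)}(\theta/\rho)^{18t(\Ga)}.
\]
\end{lemma}

\begin{proof}
When we delete vertices, a paired vertex that loses its partner becomes heavy. This gives a paired graph and does not increase $t$. The weight drops by at least $4$ for each heavy vertex deleted, $3$ for each light vertex, $6$ for each complete pair, and $2$ for each other paired vertex. Let $a(v)$ be the sum of these amounts for the set $N(v)$.

Suppose that $u$ and all common neighbours of $u,u'$ are deleted, while $u'$ remains. The remaining neighbours of $u'$ lie in $Q(u')$. By (P1), those that were paired have lost their partners, so all of them are now heavy. We may therefore make $u'$ light, and (P4) still holds. This \emph{bonus} saves one more unit, and we use it at most once in each case. In particular, deleting $N[v]$ saves at least $4+a(v)$ if $v$ is heavy, and at least $3+a(v)$ otherwise.

We split the maximal independent sets $I$ into cases. A word such as $xy\bar z$ denotes the case $x,y\in I$, $z\notin I$. By (B), each case leads to a smaller graph. If the savings in weight are at least $(r_1,\ldots,r_k)$ and $\sum\rho^{-r_i}\le1$, then the bound for $\Ga$ follows from the bounds for the smaller graphs. Each vector below is listed with $\sum\theta^{-r_i}$, rounded up. The notation $+\frac13$ applies to every coordinate.
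{\small
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
(7,7)&.9964&(10,11,13)&.9783&(8,9,20)&.9959\\
(6,9)&.9586&(10,10,15)&.9639&(11,11,17,20)&.9898\\
(5,11)&.9425&(6,15,16)&.9784&(9,16,16,18)&.9817\\
(4,12)&.9745&(6,13,20)&.9611&(6,13,24,26)&.9914\\
(3,15)&.9666&(6,11,22)&.9968&(11,11,11)+\frac13&.9710\\
(2,19)&.9704&(7,13,15)&.9971&(10,10,13)+\frac13&.9803\\
(9,11,14)&.9910&(8,13,13)&.9993&(16,16,16,16,16)+\frac13&.9838
\end{array}
\]}
Fix $\rho<\theta$ so close to $\theta$ that all these sums stay below $1$. Let $\Ga$ be a counterexample that minimises the number of vertices plus the number of pairs. Every vector obtained below is, after reordering, coordinatewise at least one in the table, so it rules out the configuration in question.

\step{1: Vertices of degree at most one.} There is no isolated vertex, as it could be deleted. Every pair has a common neighbour. Otherwise all its neighbours are heavy by (P1) and (P3), and we could turn its two vertices into light ones.

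Let $v$ be unpaired with $N(v)=\{u\}$. The cases $v$ and $u$ give $(7,7)$ if $u$ is unpaired. If $u$ is paired, it has a neighbour other than $v$, and we get $(6,9)$. So unpaired vertices have degree at least two.

\step{2: Light vertices.} Let $v$ be light. If it has degree at least three, the cases $\bar v$, $v$ give $(3,15)$. So let $N(v)=\{x,y\}$. If $xy$ is an edge, the cases $v,x,y$ give $(11,11,11)+\frac13$ by (P4). Otherwise use the cases $v$, $x$, $y\bar x$. If $a(x)\ge6$, they give $(11,10,13)$. If $a(x)=5$, then $x$ has just one further neighbour $u$, which is paired. The third case then forces $u\in I$, and we get $(11,9,14)$. Thus there is no light vertex, and all values $a(v)$ are even.

\step{3: Heavy vertices.} Let $v$ be heavy. If $a(v)\ge8$, the cases $\bar v$, $v$ give $(4,12)$. So $a(v)\le6$.

Suppose that $N(v)$ is a pair $\{u,u'\}$ with $a(u)\ge a(u')$. If $a(u')=4$, the cases $u'$, $v$ give $(7,10)$. Otherwise the cases $v$, $u$, $u'\bar u$ give $(10,3+a(u),6+a(u'))$. If $a(u')\ge8$, this is at least $(10,11,14)$. If $a(u')=6$, then $a(u)\ge10$ by (P1), and it is at least $(10,13,12)$. Hence no heavy vertex is adjacent to both vertices of a pair.

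Suppose that $v$ has a heavy neighbour $z$. Then $N(v)=\{z,u\}$ and $N(z)=\{v,x\}$, where $u,x$ are paired vertices. Use the cases $v$, $z$, $ux\bar v\bar z$. The last one also deletes a common neighbour of $u,u'$. We get $(10,10,15)$ if $u\ne x$, and $(10,10,13)+\frac13$ by (P4) if $u=x$.

Consequently every heavy vertex has two or three neighbours, which lie in distinct pairs, and every pair is adjacent to another pair.

\step{4: Pairs.} Let $\{u,u'\}$ be a pair with $a(u)\le a(u')$. If $a(u')\ge16$, the cases $\bar u'$, $u'$ give $(2,19)$. If $a(u)\ge10$ and $a(u')\ge12$, the cases $\bar u\bar u'$, $u'$, $u\bar u'$ give $(6,15,16)$. Therefore
\begin{equation}\label{eq-pair}
a(u')\le14,\quad\text{and either}\quad a(u)\le8\quad\text{or}\quad a(u)=a(u')=10.
\end{equation}
If $u'\in I$ and $u\notin I$, then $I$ meets $Q(u)$. So when $|Q(u)|\le1$ we have the vector
\begin{equation}\label{eq-private}
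(6,\ 3+a(u),\ 10+a(u')),
\end{equation}
in which the last case is absent if $Q(u)=\emptyset$.

An adjacent pair contributes $(2,6)$, $(6,2)$ or $(6,6)$ to $(a(u),a(u'))$, and a heavy neighbour contributes $4$ to one coordinate. By~\eqref{eq-pair}, there are at most two adjacent pairs. If there are two, then $(a(u),a(u'))$ is $(4,12)$, $(8,8)$ or $(8,12)$. In the last case $|Q(u)|\le1$, and~\eqref{eq-private} gives $(6,11,22)$. So a pair adjacent to two pairs has no heavy neighbour, sends exactly three edges to each of the two, and has values $(4,12)$ or $(8,8)$. Call such a pair \emph{inner}.

If $\{u,u'\}$ sends four edges to another pair, then it is not inner, so $a(u)=6+4|Q(u)|$. By~\eqref{eq-pair} and~\eqref{eq-private} we get $(6,9)$ or $(6,13,20)$. Thus any two adjacent pairs induce a path on four vertices.

\step{5: Inner pairs.} Three mutually adjacent pairs would form a triad that is a component of $\Ga$. The complement of a triad has six edges and no isolated vertex, so a triad has at most $6=\theta^{18}$ maximal independent sets. Deleting it lowers $w$ by at least $18$ and $t$ by one, and $\Ga$ would not be a counterexample. So there are no three such pairs.

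Let $\{z,z'\}$ be an inner pair and $\{u,u'\}$ an adjacent pair, named so that $uzu'z'$ is an induced path. Then $(a(z),a(z'))$ is $(8,8)$ or $(12,4)$. If $a(u)=2$, the cases $u$, $z$ give $(5,11)$. If $a(u')=6$, the cases $u'$, $z$, $z'\bar z$ give $(9,3+a(z),7+a(z'))$, using the bonus for $u$ in the last one. This is $(9,11,15)$ up to order. Hence, for every pair adjacent to an inner pair and with this naming,
\begin{equation}\label{eq-inner}
a(u)\ge4\qquad\text{and}\qquad a(u')\ge8.
\end{equation}

Suppose that $a(z)=a(z')=8$. Then $Q(z)=\{u\}$, and the cases $\bar z\bar z'$, $z$, $z'u$ give $(6,11,16+a(u))$. This suffices if $a(u)\ge6$. If $a(u)=4$, then $\{u,u'\}$ is inner and $N(u)=\{z,x\}$, where $x$ is a paired vertex with no neighbour in $\{z,z'\}$. Also $a(x)\ge8$ by~\eqref{eq-inner}. Splitting the first case according to $u\in I$ or $x\in I$ gives $(11,17,11,20)$.

So every inner pair has values $(4,12)$, and the second bound in~\eqref{eq-inner} improves to $a(u')\ge10$. Now $N(z')=\{u',y\}$, where $y$ is not adjacent to $u'$ and likewise has $a(y)\ge10$. The cases $z'$, $u'$, $y\bar u'$ give $(7,13,15)$. Thus there is no inner pair.

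\step{6: Paths.} The paired vertices now induce disjoint paths $x_1x_2x_3x_4$, with pairs $\{x_1,x_3\}$ and $\{x_2,x_4\}$. Let $j_i$ be the number of heavy neighbours of $x_i$. By (P2) and Step~3, if a heavy vertex has more than one neighbour on a path, then these neighbours are exactly $x_1,x_4$ or exactly $x_2,x_3$.

If $j_1=0<j_2$, the cases $x_1$, $x_2$ give $(5,13)$. So $j_1=0$ implies $j_2=0$, and similarly $j_4=0$ implies $j_3=0$. If some $j_i$ vanishes, we may therefore assume that $j_2=0$. We then use the cases $x_2$, $x_3$, $x_1\bar x_3$, which give $(9,9+4j_3,9+4j_1)$. This suffices when $j_1,j_3\ge1$. If $j_1=0$, the second case forces $x_1\in I$ and saves $12+4j_3$. The remaining possibilities are as follows.
\begin{itemize}
\item If $j_1=0$ and $j_3\ge2$, we get $(9,20,9)$.
\item Let $j_1=0$ and $j_3=1$, so $j_4\ge1$. Let $v$ be the heavy neighbour of $x_3$; it has a neighbour outside the path. Splitting the third case into $x_4$ and $v\bar x_4$ gives $(9,16,16,18)$.
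\item Let $j_3=0$. The third case forces $x_4\in I$. If the path has at least two heavy neighbours, we get $(9,9,20)$. If it has none, we get $(12,12,12)$. If it has exactly one, adjacent to only one end, say $x_4$, we get $(9,12,16)$. Otherwise the path and its heavy neighbour form an induced $5$-cycle. The set $I$ meets this cycle in one of its five maximal independent sets, and each case saves $16+\frac13$ by (P4).
\end{itemize}

Hence all $j_i$ are positive on every path. Every paired vertex $x$ thus has $a(x)\ge10$, unless it is an end of its path and has exactly one heavy neighbour.

Suppose that a heavy vertex has $N(v)=\{x,y\}$. If $a(x),a(y)\ge10$, the cases $v,x,y$ give $(8,13,13)$. Otherwise we may assume that $x=x_1$ and $j_1=1$, and we use the cases $v$, $x_1$, $x_2y\bar v\bar x_1$. The last one deletes $x_1,x_2,x_3$ and two heavy vertices. It also deletes either $x_4$ or two vertices of another path. We get $(8,9,20)$. So all heavy vertices have degree three.

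If $j_1=1$ and $v$ is the heavy neighbour of $x_1$, the cases $x_1$, $x_2$, $v\bar x_2$ give $(9,13,13)$, using the bonus for $x_3$ in the last one. By~\eqref{eq-pair}, we are left with $j_1=j_4=2$ and $j_2=j_3=1$. Let $v_1,v_2$ be the heavy neighbours of $x_1$.

If both are adjacent to $x_4$, use the cases $x_2$, $x_3$, $\bar x_2\bar x_3$. In the last one, $x_1$ and $x_4$ are left with equal neighbourhoods, so $x_1$ can also be deleted without changing the count. With the bonus for $x_4$, this gives $(13,13,9)$. Finally, if $v_1$ is not adjacent to $x_4$, the cases $\bar x_1\bar x_3$, $x_1$, $x_3v_1$, $x_3v_2\bar v_1$ give $(6,13,24,26)$.

So $\Ga$ is empty, and it is not a counterexample.
\end{proof}

\subsection{Link graphs with many maximal independent sets}
We regard a loopless link graph $L_S[B]$ as having the pairs $\{x,-x\}\subseteq B$, with all other vertices heavy. Before marks are added, its weight is $2|B|+|B\cup(-B)|$. Lemma~\ref{lem-atom} shows that this is at most about $n$, and that any slack pays for the marks.

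\begin{proposition}\label{prop-link}
Let $1/q\ll\xi\ll\de$, let $G$ be $q$-rough, and let $B,S\subseteq G$ be sum-free with $\mis(L_S[B])\ge2^{-\xi n}\theta^n$. Then there is $B'\subseteq B$ with $|B'|\ge(1/3-\de)n$ such that $L_S[B']$ is a loopless disjoint union of triads.
\end{proposition}
\begin{proof}
Choose $1/q\ll1/D\ll\xi,\kappa\ll\de$ and delete all vertices with loops. Following Kleitman and Winston~\cite{KW}, apply (B) repeatedly to a vertex of degree at least $D$ in the current graph, according to whether or not it lies in the independent set. There are at most $\sum_{i\le n/D}\binom ni\le2^{\xi n}$ outcomes. So, after passing to a subset of $B$, we may assume that $\Ga:=L_S[B]$ is loopless, has maximum degree less than $D$, and satisfies $\mis(\Ga)\ge2^{-2\xi n}\theta^n$. As $3^{1/12}<\theta$, the Moon--Moser bound gives $|B|\ge n/4$.

The vertices of a pair are non-adjacent, since $0,\pm2x\notin S$. If the pairs $\{\pm x\}$ and $\{\pm y\}$ are adjacent, we can choose the signs so that $x-y\in S$. This element generates the three edges $\{x,y\}$, $\{-x,-y\}$ and $\{x,-y\}$, which proves (P1). If $v-x$ or $v+x$ lies in $S$, then $v$ is adjacent to $-x$. Hence
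\begin{equation}\label{eq-Q}
v\in Q(x)\quad\Longrightarrow\quad x-v\in S.
\end{equation}
Now (P2) follows from $(y-x)+(x-v)=y-v$, as $S$ is sum-free. There are no light vertices, so (P3) is vacuous.

Take $X$ and $h$ from Lemma~\ref{lem-atom} and put $T:=X-X$. Mark each $x\in B$ with $|(x+T)\setminus B|\ge|T|/3$. Since $\sum_{x\in B}|(x+T)\setminus B|=\sum_{u\in T}\partial(u)\le h|T|$, this marks at most $3h$ vertices.

Let $S_0$ be the set of elements of $S$ that generate an edge between unmarked vertices. Suppose that $s\in S_0$ generates such an edge $xy$. If $s=\pm(x-y)$, then $x+u,y+u\in B$ for at least $|T|/3$ elements $u\in T$. If $s=x+y$, the same holds for $x+u,y-u$. So $s$ generates at least $|T|/6\ge\kappa n/6$ edges. There are at most $Dn/2$ edges, each with at most three generators, so $|S_0|\le9D/\kappa$. We also mark the $O_{D,\kappa}(1)$ vertices $x$ for which $2x$ is a sum of three elements of $S_0\cup(-S_0)$.

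To check (P4), suppose that $uvz$ is an unmarked triangle with $v,z\in Q(u)$. Then $u-v,u-z\in S_0$ by~\eqref{eq-Q}. As $S$ is sum-free, $\pm(v-z)\notin S$, so $v+z\in S_0$. These three elements sum to $2u$, so $u$ is marked, a contradiction. An induced $5$-cycle containing two pairs has the form $vx_1x_2x_3x_4$ with $x_3=-x_1$ and $x_4=-x_2$. If it is unmarked, then $x_1-v$, $x_4-v$ and $x_2-x_1$ lie in $S_0$ by~\eqref{eq-Q}. Their sum is $-2v$, again a contradiction.

Thus $\Ga$ is a paired graph, and
\[
w(\Ga)\le2|B|+|B\cup(-B)|+h+O_{D,\kappa}(1)\le(1+2\sqrt\kappa)n.
\]
Lemma~\ref{lem-paired} gives $(\theta/\rho)^{n-18t(\Ga)}\le2^{2\xi n}\rho^{2\sqrt\kappa n}$. Hence $6t(\Ga)\ge(1/3-\de)n$.
\end{proof}

Inside a middle third, such a union of triads can arise in only one way.

\begin{lemma}\label{lem-rigid}
Let $1/q\ll\de\ll\ep$, let $G$ be $q$-rough, and let $S$ be sum-free. Suppose that $B'\subseteq M_\chi$ has size at least $(1/3-\de)n$ and that $L_S[B']$ is a loopless disjoint union of triads. Then $S$ is $(\chi,\ep)$-typical or $(-\chi,\ep)$-typical.
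\end{lemma}
\begin{proof}
Choose $\de\ll\eta\ll\ep$. Put $U:=S\cup(-S)$ and $U_\eta:=\{u\in U:\|\chi(u)\|<1/3-\eta\}$. Note that $|M_\chi\setminus B'|\le2\de n$. If two pairs $\{\pm x\}$, $\{\pm y\}$ are joined by exactly three edges, then exactly one of the four elements $\pm x\pm y$ lies in $S$. Therefore, for every $x\in B'$,
\begin{equation}\label{eq-two}
\text{there are exactly two $u\in U$ with $x+u\in B'$,}
\end{equation}
and for each of them only one of $u,-u$ lies in $S$.

Each $u\in U_\eta$ occurs in~\eqref{eq-two} for at least $\eta n/2$ vertices $x$, so $|U_\eta|\le2/\eta$. We can thus choose $x\in B'$ with $\chi(x)\in(1/3+\eta,1/3+2\eta)$ such that $(x+U_\eta)\cap M_\chi\subseteq B'$. For each $u\in U_{2\eta}$, at least one of $x+u$, $x-u$ lies in $M_\chi$, and so in $B'$. By~\eqref{eq-two}, there are $s_1,s_2$ with $S\cap U_{2\eta}\subseteq\{s_1,s_2\}$.

All but $O(\eta n)$ vertices of $B'$ lie in triads whose images under $\chi$ stay at distance more than $2\eta$ from $\pm1/3$. For such a vertex $x$, walking once around the three pairs gives $x+u_1+u_2+u_3=\pm x$ with all $u_i\in U_{2\eta}\subseteq\{\pm s_1,\pm s_2\}$. The minus sign is possible for only boundedly many $x$. So we find a walk with $u_1+u_2+u_3=0$. The $u_i$ are non-zero and $G$ has no element of order $3$, so two of them are equal and the third is different from both signs of these. Hence $U_{2\eta}=\{\pm s,\pm2s\}$ for some $s\in S$, and $S\cap U_{2\eta}=\{s,-2s\}$ because $S$ is sum-free.

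The walk is a three-term progression in $M_\chi$ with difference $s$, so $\sigma:=\|\chi(s)\|<1/6$. Summing~\eqref{eq-two} over $x$ gives
\[
2|B'|=2(1/3-\sigma)n+2(1/3-2\sigma)n+O(\eta n).
\]
Thus $\sigma=1/9+O(\eta)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-structure}}
Choose $\xi\ll\xi_2\ll\de_2\ll\xi_1\ll\de_1\ll\ep$, and take a pair $(B,C)$ from Lemma~\ref{lem-container}. By Lemma~\ref{lem-link}, a maximal sum-free set $A\subseteq B\cup C$ is the union of $S:=A\setminus B\subseteq C$ and a maximal independent set in $L_S[B]$. If $|B|<(1/3-\de_2)n$, Proposition~\ref{prop-link} shows that there are at most $2^{-\xi_2n+o(n)}\theta^n$ such sets $A$.

Otherwise Lemma~\ref{lem-arc} gives $\chi$ with $|B\setminus M_\chi|\le\xi_1n/2$. Move these elements from $B$ to $C$, and redefine $S$ accordingly. The choices of $S$ with $\mis(L_S[B])<2^{-\xi_1n}\theta^n$ account for at most $2^{-\xi_1n/2+o(n)}\theta^n$ sets $A$. For every other choice, Proposition~\ref{prop-link} and Lemma~\ref{lem-rigid}, applied with $\de_1$, show that $S$ is typical for $\chi$ or $-\chi$. As $A\setminus S\subseteq M_\chi$, so is $A$. Summing over the $2^{o(n)}$ pairs $(B,C)$ completes the proof.\qed

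\section{Proofs of Theorems~\ref{thm-rate} and~\ref{thm-formula}}\label{sec-count}
Let $\chi$ be a character of order $m$ with kernel $K$. For an integer $R\ge7$ with $m\ge100R$, put
\[
r:=\frac R{9m}\qquad\text{and}\qquad\Om:=\{x\in G:\|\chi(x)\|\ge1/3-r\}.
\]
Let $Z_R(G,\chi)$ be the number of $(\chi,r)$-typical sum-free sets to which no further element of $\Om$ can be added. Every Schur triple in $\Om$ is mapped by $\chi$ to within $2r$ of $\pm1/3$.

Fix $s$ with $\|\chi(s)-1/9\|\le r$ and put $S:=\{s,-2s\}$. A \emph{run} is a maximal progression with difference $s$ in $\Om$; it has at most four elements. A \emph{block} is the union of a run and its negative. The blocks partition $\Om$, and every edge generated by $S$ lies inside a block. If $x_t=x_0+ts$ and $x'_t=-x_t$ are the elements of two distinct opposite runs, then these edges are
\begin{equation}\label{eq-block}
x_tx_{t'}\ \text{ and }\ x'_tx'_{t'}\quad\text{for }|t-t'|\in\{1,2\},\qquad\quad x_tx'_{t'}\quad\text{for }t-t'\in\{1,-2\}.
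\end{equation}
Runs of length three thus give the prism $K_3\,\square\,K_2$, with six maximal independent sets. Runs of length two give a path on four vertices, with three. The loops caused by $S$ in $\Om$ are at those of $s/2$, $-4s$, $3s$, $-3s$ that lie in $\Om$.

\subsection{Changing the group}
\begin{lemma}\label{lem-scale}
We have $Z_R(G,\chi)=z_R(i,K)\,\theta^n$, where $z_R(i,K)$ depends only on $R$, on the residue $i$ of $m$ modulo $9$, and on the isomorphism class of $K$.
\end{lemma}
\begin{proof}
Choose $g$ with $\chi(g)=1/m$, and define a homomorphism $\psi:\bZ\times K\to G$ by $\psi(z,k):=(zg+k)/9$. Then
\[
\chi(\psi(z,k))=\frac j9+\frac z{9m},\qquad\text{where } ij+z\equiv0\pmod9 .
\]
For $b\le14$, the map $\psi$ is a bijection from $[-bR,bR]\times K$ to the set $V_b$ of elements whose image under $\chi$ is within $br$ of a multiple of $1/9$. As $m>42R$, both $\psi$ and its inverse preserve Schur triples on these sets. An element of $V_{14}$ lies in $\Om$ exactly when $j\in\{4,5\}$, or $j=3$ and $z\ge-R$, or $j=6$ and $z\le R$. The possible $s$ are the elements with $j=1$ and $|z|\le R$. These descriptions involve only $i$, $K$ and $R$.

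Fix $s$, and let $\Om_0$ be the union of the blocks that meet $V_{10}$. Then $\Om_0\subseteq V_{13}$, so the preimage of $\Om_0\cup S$ in $[-13R,13R]\times K$ is determined by $i,K,R$ and the coordinates of $s$. The set $\Om_0$ contains all Schur triples of $\Om$ and all loops caused by $S$. Every other block consists of two distinct runs of length three. It is therefore a prism, and it lies in no Schur triple of $\Om\cup S$ other than those coming from its own edges.

So the contribution of $s$ to $Z_R(G,\chi)$ is $6^{(|\Om|-|\Om_0|)/6}$ times the number of maximal sum-free subsets of $\Om_0\cup S$ that contain $S$. Since $|\Om|-n/3$ also depends only on $i$, $K$ and $R$, the lemma follows.
\end{proof}

Next we compare $Z_R(G,\chi)$ with a count of genuinely maximal sets. Apply Proposition~\ref{prop-link} with $\de=0.03$ to get $\xi_0>0$. Fix $\ep\ll\xi_0$ with $\ep<10^{-4}$, and then fix $1/q\ll\xi\ll\ep$. Let $F(\chi)$ be the number of $(\chi,\ep)$-typical maximal sum-free subsets of $G$.

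\begin{lemma}\label{lem-compare}
Let $G$ be $q$-rough. Then
\begin{itemize}
\item[(i)] $0\le Z_R(G,\chi)-F(\chi)\le2^{-\xi n}\theta^n$ whenever $9\ep m\le R\le90\ep m$;
\item[(ii)] $|\fm(G)-\sum_{\chi\ne0}F(\chi)|\le2^{-\xi n}\theta^n$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $R$ be as in (i), so $\ep\le r\le10\ep$. Call a set $A$ counted by $Z_R(G,\chi)$ \emph{ambiguous} if it is contained in a $(\chi',\ep)$-typical set for some $\chi'\ne\chi$. We first show that there are at most $2^{-\xi_0n/2}\theta^n$ ambiguous sets.

We cannot have $\chi'=-\chi$, since $-\chi(s)$ is close to $-1/9$. Let $\chi'\ne\pm\chi$. The Fourier coefficients of $1_{M_\chi}$ at $\pm\chi$ are close to $\sqrt3/(2\pi)>0.27$ in absolute value. By Parseval's identity, those at $\pm\chi'$ are less than $0.2$. Comparing with $1_{M_{\chi'}}$ gives $|M_\chi\triangle M_{\chi'}|\ge0.07n$. Hence $B:=M_\chi\cap M_{\chi'}$ has size at most $0.3n$.

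Apart from at most four elements, $A\setminus B$ lies in a set of size $O(\ep n)$ determined by $\chi$ and $\chi'$. Also, $A\cap B$ is a maximal independent set in $L_{A\setminus B}[B]$. By Proposition~\ref{prop-link}, there are at most $n^5\,2^{O(\ep n)}2^{-\xi_0n}\theta^n$ ambiguous sets, as claimed.

The lower bound in (i) is clear. For the upper bound, extend each $A$ counted by $Z_R(G,\chi)$ to a maximal sum-free set $\tilde A$ in $G$. Then $A=\tilde A\cap(\Om\cup S)$ is determined by $\tilde A$ and $s$. If $\tilde A$ is $(\chi,\ep)$-typical, then $A=\tilde A$ is counted by $F(\chi)$. Otherwise $A$ is ambiguous, or $\tilde A$ is typical for no character. By Theorem~\ref{thm-structure}, applied with $2\xi$, the latter accounts for at most $n2^{-2\xi n}\theta^n$ sets $A$. This proves (i).

Part (ii) follows from the same theorem, because a maximal sum-free set that is typical for two characters is ambiguous.
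\end{proof}

\subsection{Passing to the limit}
Let $K$ be $q$-rough and let $R$ exceed a sufficiently large absolute constant. By the prime number theorem in arithmetic progressions, there is a prime $m\equiv i\pmod9$ with $20\ep m\le R\le40\ep m$. Apply Lemma~\ref{lem-compare}(i) to the projection $\bZ_m\times K\to\bZ_m$, once with $R$ and once with $R+1$. By Lemma~\ref{lem-scale},
\[
|z_{R+1}(i,K)-z_R(i,K)|\le2^{-\xi m|K|}\le2^{-\xi R|K|}.
\]
So $C_i(K):=\lim_{R\to\infty}z_R(i,K)$ exists, and
\begin{equation}\label{eq-limit}
C_i(K)=z_R(i,K)+O(2^{-\xi R|K|})
\end{equation}
with an absolute implied constant. The following estimate is proved in Section~\ref{sec-constants}.

\begin{proposition}\label{prop-constants}
For all $R\ge7$ and all $K$ of order coprime to $6$, we have $z_R(i,K)\ge6^{-5}\theta^{\gamma_i|K|}$. For fixed $R$, we have $z_R(i,K)\le\theta^{(\gamma_i+o(1))|K|}$ as $|K|\to\infty$.
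\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
Proposition~\ref{prop-constants} gives $C_i(K)\ge6^{-5}\theta^{\gamma_i|K|}>0$. Fix a large $R$ with $2^{-\xi R}\le\theta^{-2}$. As $\gamma_i>-2$, the same proposition and~\eqref{eq-limit} give $C_i(K)=\theta^{(\gamma_i+o(1))|K|}$.

Now let $1/p_0\ll1/q$ and let $G$ be $p_0$-rough. For a character $\chi\ne0$ of order $m\equiv i\pmod 9$ and with kernel $K$, take $R:=\lceil9\ep m\rceil$, so that $R|K|\ge\ep n$. Lemma~\ref{lem-scale}, Lemma~\ref{lem-compare}(i) and~\eqref{eq-limit} give
\[
F(\chi)=\bigl(C_i(K)+O(2^{-\xi\ep n})\bigr)\theta^n.
\]
Since $C_i(K)\ge6^{-5}\theta^{-2n/p_0}$, the error term is $O(2^{-\xi\ep n/2})C_i(K)$. Sum over $\chi$ and apply Lemma~\ref{lem-compare}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rate}]
The orders of the non-zero characters are the divisors $m>1$ of $\exp(G)$. There are only finitely many groups $K$ of any bounded order. So by Theorem~\ref{thm-formula}, a character of order $m$ contributes $\theta^{n+\gamma_mn/m+o(n)}$, uniformly in $G$ and $m$. There are fewer than $n$ characters to sum over.
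\end{proof}

\section{The size of the constants}\label{sec-constants}
In this section we prove Proposition~\ref{prop-constants}. By Lemma~\ref{lem-scale}, we may fix a prime $m\ge1000R$ with $m\equiv i\pmod9$, and take $G=\bZ_m\times K$ with $\chi(x,k)=x/m$. We number the cosets of $K$ by $0,\ldots,m-1$. The middle third consists of $\ell:=\lfloor(m+1)/3\rfloor$ consecutive cosets. Put
\[
d_0:=\lceil\ell/3\rceil\qquad\text{and}\qquad W:=6^{d_0}2^{\ell-3d_0}.
\]
Checking the six residues of $m$ shows that $|9d_0-m|\le7$ and $W^{1/2}=\theta^{m+\gamma_m}$. So we have to compare $Z_R(G,\chi)$ with $W^{|K|/2}$.

\subsection{The lower bound}
Take $s$ in coset $d_0$. The set $M_\chi$ splits into $d_0|K|$ maximal progressions with difference $s$. Of these, $(3d_0-\ell)|K|$ have length two and the others have length three. At most one is its own negative, and $L_S[M_\chi]$ has at most four loops. By~\eqref{eq-block},
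\[
\mis(L_S[M_\chi])\ge6^{-5}W^{|K|/2}.
\]
By Lemma~\ref{lem-link}, distinct maximal independent sets extend to distinct sets counted by $Z_R(G,\chi)$.

\subsection{The upper bound}
We first note that
\begin{equation}\label{eq-size}
|B|\le\ell|K|\qquad\text{for every sum-free }B\subseteq\Om.
\end{equation}
Indeed, after replacing $B$ by $-B$ if necessary, it lies in the cosets $a,\ldots,m-a$ and meets coset $a$, where $a>m/4$. If $a>m/3$, there is nothing to prove. Otherwise, for $a\le b\le m-2a$, the cosets $b$ and $a+b$ together contain at most $|K|$ elements of $B$. These $m-3a+1$ pairs of cosets are disjoint. Hence $|B|\le a|K|\le\ell|K|$.

Fix $s$, lying in coset $d$, and a pair $(B,C)$ from Lemma~\ref{lem-container}. There are $2^{o(n)}$ choices for these, and $o(n)=o(|K|)$. Let the \emph{core} be the union of the $2d$ central cosets. Its elements lie in no Schur triple of $\Om$. We may therefore replace $B$ by the union of $B\cap\Om$ and the core, which is still sum-free. Fix also $T:=A\setminus(B\cup S)\subseteq C$, where $A$ is the set being counted; this again takes $2^{o(n)}$ choices. It remains to count the maximal independent sets $I$ of $L_{S\cup T}[B]$.

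Each run has exactly two elements $x_2,x_3$ in the core, and lies in $\{x_1,x_2,x_3,x_4\}$. Call the sets
\[
P:=\{x_1,x_4\}\cap B\qquad\text{and}\qquad P':=\{x'_1,x'_4\}\cap B
\]
the \emph{sides} of its block. Call a block \emph{irregular} if its two runs coincide, if it meets $T\cup\{s/2,-4s,\pm3s\}$, or if one of $\pm(x_1+x_4)$ lies in $S\cup T$. There are $o(n)$ irregular blocks, and we fix $I$ on them at the cost of a factor $2^{o(n)}$.

Consider a regular block. Its sides span no edge, because $\pm3s\notin A$ when $s,-2s\in A$. Its four core vertices have no loops, and all their edges are given by~\eqref{eq-block}. They form the path $x_2x_3x'_2x'_3$. The vertices $x_2$ and $x'_3$ are adjacent to all of $P\cup P'$. Among the vertices of $P\cup P'$, the neighbours of $x_3$ are those in $P$, and the neighbours of $x'_2$ are those in $P'$. So if $I$ meets neither side, it has three possibilities on the core of the block. Otherwise it is determined there by which sides it meets. Moreover, if $I$ meets a side, then no vertex of that side has a core neighbour in $I$.

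Now choose, in every regular block, which sides $I$ meets. From the chosen sides, discard the vertices that have a loop or a neighbour in the part of $I$ already fixed. On the remaining vertices of the chosen sides, $I$ is a maximal independent set of the induced subgraph, and it meets every one of these sides. By Lemma~\ref{lem-golden}, there are at most $\varphi^k$ possibilities, where $k$ is the number of chosen sides of size two. Summing over the choices of sides, we obtain the bound
\[
\prod_{\text{regular blocks}}\bigl(3+y_{|P|}+y_{|P'|}+y_{|P|}y_{|P'|}\bigr),\qquad\text{where }y_0=0,\ y_1=1,\ y_2=\varphi.
\]
For $j:=|P|+|P'|=0,1,2,3,4$, the factor is at most $3$, $4$, $6$, $7.24$, $8.86$ respectively. In each case it is at most both
\[
3\cdot2^{j/2}\qquad\text{and}\qquad4\cdot(3/2)^{j/2}.
\]
There are at most $d|K|/2$ regular blocks. By~\eqref{eq-size}, their values of $j$ sum to at most $(\ell-2d)|K|$. So the product is at most $W_d^{|K|/2}$, where
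\[
W_d:=6^d\min\{2^{\ell-3d},(3/2)^{\ell-3d}\}.
\]
The quantity $6^d2^{\ell-3d}$ decreases with $d$, so $W_d\le W$ for $d\ge d_0$. The quantity $6^d(3/2)^{\ell-3d}$ increases with $d$. At $d=d_0-1$ it equals $\frac9{16}(\frac43)^{3d_0-\ell}W\le W$, so $W_d\le W$ for $d<d_0$ as well. Hence $Z_R(G,\chi)\le2^{o(|K|)}W^{|K|/2}$, which completes the proof of Proposition~\ref{prop-constants}.\qed

\section{Concluding remarks}\label{sec-rmk}
Theorems~\ref{thm-rate} and~\ref{thm-formula} leave open the groups whose order has a prime factor below $p_0$, and we have not computed a value of $p_0$. We end with two remarks on this.

\begin{itemize}
\item It is not enough to exclude the primes $2$ and $3$. The following construction extends those for exponents $7$ and $13$ in~\cite{BLST2,HT1}. Suppose that $G$ maps onto $\bZ_m$, where $m=7b-1$. Let $B$ be the preimage of $\{2b,\ldots,4b-1\}$ and let $s$ lie above $b$. Then $B$ is sum-free and $s\notin B+B$, so $L_{\{s\}}[B]$ is a perfect matching with one loop. Therefore
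\[
\fm(G)\ge2^{(1+1/m)n/7-1}.
\]
For $G=\bZ_{349}^k$ this is about $2^{0.14327n}$, whereas the formula in Theorem~\ref{thm-rate} would give about $2^{0.14300n}$. So $p_0>349$. The reason is that $2^{1/7}$ is very close to $6^{1/18}$.

\medskip

\item For a few small primes, both constructions fall short of the lower bound $2^{n/7}$ conjectured in~\cite{BLST2}. For $\bZ_{43}^k$, the matching above with $b=6$ still works and gives $2^{6n/43-1}$, while the prisms give slightly less. This suggests a test case for that conjecture.
\begin{question}
Is $\fm(\bZ_{43}^k)$ exponentially smaller than $2^{n/7}$, where $n=43^k$?
\end{question}
\end{itemize}

\end{document}
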